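\documentclass[aps,prl,nofootinbib,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\def\mysection#1{{\bf #1.} }

\begin{document}

\title{Hiding a light sterile neutrino with a thermally aligned Goldstone boson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A misaligned light scalar can keep an eV sterile neutrino out of
equilibrium, but a large initial displacement has to be assumed and
the scalar mass requires light superpartners or tuning. We present a
model that needs neither. The scalar is a Goldstone boson which
rotates the sterile neutrino into a heavier state. Forward scattering
of active neutrinos gives it a potential, obtained here in closed
form, whose minimum is at zero mixing. The vacuum potential restores
the mixing after neutrino decoupling. For a mass of 1 eV, a mixing
angle of 0.1 and a high reheating temperature, we find
$\Delta N_{\rm eff}<0.01$ for every homogeneous initial angle that
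differs from its present value by more than $10^{-6}$. The scalar
mass is about $10^{-11}$ eV and is radiatively stable without
supersymmetry.
\end{abstract}

\maketitle

%%%%%%%%%%%%%
\mysection{Introduction} Cosmology appears to exclude much of the
parameter space covered by laboratory searches for light sterile
neutrinos. A state with mass 1 eV and mixing angle 0.1 thermalizes
before BBN \cite{Gariazzo}, while the data require
$\Delta N_{\rm eff}<0.107$ \cite{Goldstein}. The anomalies that first
singled out these values are now strongly constrained
\cite{MicroBooNE,KATRIN}. We keep them as a benchmark for a more
general question, namely whether the cosmological limit must apply to
what is measured on Earth.

Zhao \cite{Zhao} pointed out that it need not, if the sterile mass
depends on a misaligned scalar $\phi$. A mass above a keV at early
times is enough to prevent thermalization. The idea was developed in
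\cite{Farzan,Cline,Huang,Davoudiasl}, and Cline \cite{Cline} lowered
the required early mass to 160 eV.

Two difficulties remain. First, the large early value of $\phi$ is an
input, unless further couplings to charged fermions are added
\cite{Davoudiasl}. Second, $m_\phi^2$ is quadratically divergent. In
\cite{Zhao} the divergence is cancelled by a superpartner lying within
about 10 MeV of the sterile neutrino, and in \cite{Farzan} a
cancellation is assumed. The coupling required in \cite{Cline},
$g\gtrsim10^{-22}(m_\phi/10^{-15}\,{\rm eV})^{1/4}$, implies a cutoff
$4\pi m_\phi/g$ below 1 GeV for $m_\phi\le10^{-14}$ eV, where the
field stays frozen during sterile production. One could try to let the
neutrinos themselves displace the scalar \cite{Fardon}. However, for a
scalar with a natural mass this force was found to be too weak
\cite{Weiner,Ghalsasi}.

In this letter, we remove both difficulties. We take $\phi$ to be an
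angle that changes the mixing while leaving the sterile masses fixed,
so that its vacuum potential is very small. We then show that the
matter potential of the active neutrinos exerts a force on $\phi$,
which switches off the mixing just when the sterile neutrino would be
produced. We work with one active flavor, $\nu_e$, a homogeneous
scalar, a negligible lepton asymmetry and a reheating temperature
above 10 GeV.

\mysection{Introducing $\phi$ dependence to the mixing} Let us promote
the scalar and the sterile fermion to doublets of a global $O(2)$,
$\Phi=(\Phi_1,\Phi_2)$ and $\psi=(\psi_1,\psi_2)$, and add one singlet
Weyl fermion $X$,
\begin{eqnarray}\label{eq:L}
-{\cal L}&\supset&\Big[\lambda X\,\Phi\!\cdot\!\psi
+\tfrac12 m_s\,\psi\!\cdot\!\psi+yLH\psi_1\nonumber\\
&&-\tfrac12 m_a\nu\nu+{\rm h.c.}\Big]
+\lambda_\Phi(\Phi\!\cdot\!\Phi-f^2)^2 .
\end{eqnarray}
Only $y$ breaks $O(2)$. A parity under which $\Phi_1$, $\psi_2$ and
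$X$ are odd forbids $LH\psi_2$ and $LHX$. A Majorana mass for $X$ is
protected by lepton number, which only $m_s$ and $m_a$ violate. The
term $m_a$ is the contribution of other sources to the active mass. We
take $m_a>0$, which means that it adds to the seesaw
term.\footnote{With three flavors, $m_a$ stands for the real part of
the $ee$ entry.}

We write $\Phi=f(\cos\chi,\sin\chi)$ and $\phi=f\chi$. The component
of $\psi$ along $\Phi$ pairs with $X$ into two nearly degenerate
Majorana states $N_\pm$ of mass $M=\lambda f$. The orthogonal
component is the light sterile neutrino $\nu_s$, of mass $m_s$. Their
Dirac masses with $\nu$ are
\begin{eqnarray}\label{eq:d}
d_s=m_D\sin\chi,\qquad d_\pm=m_D\cos\chi/\sqrt2,
\end{eqnarray}
where $m_D=yv$ and $v=174$ GeV. We will see that loops generate
\begin{eqnarray}\label{eq:Vvac}
U_{\rm vac}=V_0\cos^2\chi,\qquad V_0=\kappa\, m_D^2M^2,
\end{eqnarray}
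with $\kappa\simeq1$. Thus today $\chi=\pi/2$, and $\nu_s$ has mixing
angle $\theta=m_D/m_s$. At $\chi=0$, on the other hand, $\nu_s$ is
decoupled. Our benchmark is
\begin{gather}
m_s=1\,{\rm eV},\quad \theta=0.1,\quad \mu\equiv m_a/m_s=0.01,\nonumber\\
M=10\,{\rm keV},\quad f=10^5\,{\rm GeV},\quad\kappa=1 .\label{eq:bench}
\end{gather}

\mysection{Potential induced by the plasma} A neutrino mode of
momentum $p=uT$ obeys the quantum kinetic equation \cite{Sigl}, which
we use in relaxation time form,
\begin{eqnarray}
\dot\rho=-i[{\cal H},\rho]-\tfrac12\{\Gamma P,\rho-n_F\},\quad
{\cal H}=\frac{{\cal M}^\dagger{\cal M}-BP}{2p}.
\end{eqnarray}
Here ${\cal M}$ is the mass matrix, $P$ projects on $\nu$, and
$n_F=1/(e^u+1)$. For $m_e\ll T\ll m_W$, forward scattering gives
$B=2bG_F^2p^2T^4$ with $b=80$ \cite{Notzold}. The collision rate is
$\Gamma=1.27\,G_F^2pT^4$ at temperatures of a few MeV to a few tens of
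MeV \cite{AFP}, and its coefficient is a few times larger near 1 GeV.

For each sterile state $j$ of mass $m_j$, define
\begin{eqnarray}
h_j=\frac{d_j(m_j-m_a)}{2p},\quad D_j=\frac{m_j^2+B}{2p},
\end{eqnarray}
and $G_j=m_j^2/(m_j^2+B)$. Since $B>0$ there is no resonance, and
$\Gamma/D_j<0.1$ at all times. Let $n_j=\rho_{jj}$ and
$\Delta_j=n_F-n_j$. To leading order in $d_j$,\footnote{The rotation
of the basis adds an entry $\dot\chi$ between $\nu_s$ and $N_\pm$. It
is below $10^{-5}$ of their splitting and we drop it.}
\begin{eqnarray}
\dot\rho_{j\nu}=-(iD_j+\tfrac12\Gamma)\rho_{j\nu}-ih_j\Delta_j ,
\end{eqnarray}
and $\dot n_j=-2h_j\,{\rm Im}\rho_{j\nu}$. When $\chi$ varies slowly
compared with $D_j$, the solution is
\begin{eqnarray}\label{eq:coh}
\rho_{j\nu}=-\frac{h_j\Delta_j}{D_j-i\Gamma/2}
-\frac{i\dot h_j\Delta_j}{(D_j-i\Gamma/2)^2}.
\end{eqnarray}
Its imaginary part gives the usual production rate \cite{DW},
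\begin{eqnarray}\label{eq:rate}
\dot n_j=\Gamma\,(d_j/m_j)^2\,G_j^2\,\Delta_j ,
\end{eqnarray}
up to a total derivative which describes the reversible dressing of
the active state.

The real part exerts a force on $\chi$. Counting neutrinos and
antineutrinos, this force is
$-2\int\!\frac{d^3p}{(2\pi)^3}{\rm Tr}(\rho\,\partial_\chi{\cal H})$.
The second term in Eq.~(\ref{eq:coh}) contributes
$-4\dot\chi\int\!\frac{d^3p}{(2\pi)^3}\sum_j
\Delta_j\Gamma(\partial_\chi h_j)^2/D_j^3$, which is a friction. Since
$\sum_jd_j^2$ is constant, the rest follows from the potential
\begin{eqnarray}\label{eq:UT}
U_T=\int\!\frac{d^3p}{(2\pi)^3p}\sum_jd_j^2
\Big[n_j-\Delta_j\Big(1-\frac{2m_a}{m_j}\Big)G_j\Big],
\end{eqnarray}
differentiated at fixed $n_j$.

The meaning of Eq.~(\ref{eq:UT}) is simple. Level repulsion lowers the
energy of an active neutrino by $d_j^2G_j/2p$. This is fully effective
for a state heavier than $\sqrt B$ and ineffective for a lighter one.
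Thus the plasma gains energy by giving the whole Dirac mass to the
heavy state.

We can write $G_j=\delta_j^2/(\delta_j^2+u^2)$, where
\begin{eqnarray}
\delta_j=(T_j/T)^3,\qquad T_j^3=\frac{m_j}{\sqrt{2b}\,G_F}.
\end{eqnarray}
For the benchmark, $T_s=18.9$ MeV and $T_N=408$ MeV. The momentum
integral can be done in terms of the digamma function $\Psi$,
\begin{eqnarray}\label{eq:F}
F(\delta)&\equiv&\frac{12}{\pi^2}\int_0^\infty\!du\,u\,n_F
\frac{\delta^2}{\delta^2+u^2}\nonumber\\
&=&\frac{6\delta^2}{\pi^2}\Big[\Psi\Big(\frac12+\frac{\delta}{2\pi}\Big)
-\ln\frac{\delta}{2\pi}\Big].
\end{eqnarray}
It rises from 0 to 1, while $d\ln F/d\ln\delta$ falls from 2 to 0.
Adding Eq.~(\ref{eq:Vvac}), the full potential is, up to a constant,
\begin{eqnarray}\label{eq:K}
U&=&\frac{m_D^2T^2}{24}\,K(T)\sin^2\chi,\nonumber\\
K&=&F(\delta_N)-(1-2\mu)F(\delta_s)-\frac{24\kappa M^2}{T^2}.
\end{eqnarray}
We see that $K\simeq1$ for $T_s\ll T\ll T_N$, and that $K$ stays
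positive down to $T=M\sqrt{12\kappa/\mu}=0.35$ MeV. Throughout this
period the minimum is at zero mixing.

Three terms are omitted from $K$. The $N_\pm$ population lowers it by
at most $r_N=(n_++n_-)/n_F$, which we will find to be much smaller
than $2\mu$. The $\nu_s$ population raises it. Finally, the next order
in $d_s$ adds $\theta^2\sin^2\chi$ times a thermal average of $G_s^3$.
This is negligible at early times because $G_s\ll1$, and later because
$\sin^2\chi\ll1$.

\mysection{Cosmological evolution of the angle} The equation of motion
is
\begin{eqnarray}\label{eq:eom}
\ddot\chi+3H\dot\chi+\omega^2\sin\chi\cos\chi=0,\quad
\omega=\frac{m_DT\sqrt K}{\sqrt{12}\,f}.
\end{eqnarray}
Let us first check that the motion is slow enough for
Eq.~(\ref{eq:coh}). With $z=(T/T_s)^3$,
\begin{eqnarray}
\frac{\omega}{D_s}=\frac{m_DT_s^2}{\sqrt3\,fm_s^2}\,
\frac{u\,z^{2/3}\sqrt K}{1+u^2z^2}\lesssim0.1
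\end{eqnarray}
for thermal momenta. The neglected terms are of relative order
$\omega^2/D_s^2$.

Above 10 GeV the field is frozen at some $\chi_i\in[0,\pi/2)$. Its
misalignment from the present vacuum is $\eta_i=\pi/2-\chi_i$. A small
$\eta_i$ places the field near the top of the thermal potential, which
delays the oscillation logarithmically, as for axions \cite{Lyth}. We
now derive a bound on the amplitude that includes this effect.

In terms of $d\tau=\omega\,dt$, with a prime for $d/d\tau$,
Eq.~(\ref{eq:eom}) becomes
\begin{eqnarray}\label{eq:pend}
\chi''+\gamma\chi'+\sin\chi\cos\chi=0,\qquad \gamma=(\ln a^3\omega)'.
\end{eqnarray}
Here $\gamma=(H/\omega)(3+d\ln\omega/d\ln a)$ is positive and
decreasing from 10 GeV until well below $T_N$. Define the amplitude
$\chi_m$ by $\sin^2\chi_m=\chi'^2+\sin^2\chi$, and let $c=\cos\chi_m$.
Then $(c^2)'=2\gamma\chi'^2$, so $c$ grows and $\beta\equiv\gamma/c$
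decreases.

First, we show that $\beta\le1$ at the time
\begin{eqnarray}\label{eq:tosc}
\tau_{\rm osc}=\tau_0+\tfrac32+2\ln\cot(\eta_i/2),
\end{eqnarray}
where $\gamma(\tau_0)=1/2$. Suppose instead that $c<\gamma\le1/2$ on
all of $[\tau_0,\tau_{\rm osc}]$. During the first descent, write
$\chi'=-w\cos\chi$ with $0\le w<1$. Then
\begin{eqnarray}
w'=(1-w^2)\sin\chi-\gamma w,\quad c^2=(1-w^2)\cos^2\chi .
\end{eqnarray}
Whenever $w\le1/2$ we have $\cos^2\chi<1/3$, and hence $w'>1/3$. Thus
$w\ge1/2$ after $\tau_0+3/2$. Since
$[\ln\tan(\pi/4-\chi/2)]'=w$, the field reaches $\chi=0$ at some
$\tau_1\le\tau_{\rm osc}$. Along the way
$\chi'^2\ge1-c_1^2-\sin^2\chi$, where the subscript denotes values at
$\tau_1$. Using $d\chi\ge d\sin\chi$, we get
\begin{eqnarray}
c_1^2\ge2\gamma_1\!\int\!|\chi'|\,d\chi\ge\frac{\pi}{2}\gamma_1(1-c_1^2).
\end{eqnarray}
At the later of $\tau_0$ and $\tau_1$, this implies
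$c^2\ge\pi\gamma/(2+\pi\gamma)>\gamma^2$, which is a contradiction.

Next, we bound the amplitude after $\tau_{\rm osc}$. Introduce a phase
by $\sin\chi=\sin\chi_m\sin\alpha$ and $\chi'=\sin\chi_m\cos\alpha$,
and let $Q=1+\frac12\beta\sin2\alpha$. Eq.~(\ref{eq:pend}) gives
\begin{eqnarray}
[\ln\tan^2(\chi_m/2)]'&=&-\beta(1+\cos2\alpha),\nonumber\\
\alpha'&=&cQ+\cos\chi-c .
\end{eqnarray}
The quantity $I=a^3\omega\,Q\tan^2(\chi_m/2)$ therefore obeys
\begin{eqnarray}\label{eq:I}
(\ln I)'&=&-\beta(1-c)(1+\cos2\alpha)\nonumber\\
&&+\frac{\beta\cos2\alpha\,(\cos\chi-c)}{Q}
+\frac{\beta'\sin2\alpha}{2Q}.
\end{eqnarray}
For $0\le\beta\le1$ we have $Q\ge1/2$. Since $0\le\cos\chi-c\le1-c$,
the first two terms have a non-positive sum. The last term is at most
$|\beta'|/(2-\beta)$. Integrating, we find that
$a^3\omega\tan^2(\chi_m/2)$ exceeds its value at $\tau_{\rm osc}$ by
at most a factor $(2+\beta_{\rm osc})/(2-\beta_{\rm osc})\le3$. With
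$\sin\chi_m\le2\tan(\chi_m/2)$ and $\chi_m\le\chi_i$, this
gives\footnote{The plasma friction adds a term $\gamma_p\ge0$ to
$\gamma$, and so does the growth of the $\nu_s$ population. This is
negligible before $\tau_{\rm osc}$. Afterwards it adds at most
$\gamma_p(-2\cos^2\alpha+2\beta|\cos\alpha|)\le\gamma_p\beta^2/2$ to
Eq.~(\ref{eq:I}). Since $\beta\lesssim10^{-3}$ when $\gamma_p$
matters, it is safe to leave these effects out of an upper bound.}
\begin{eqnarray}\label{eq:bound}
\sin^2\chi\le12\tan^2\frac{\chi_i}{2}\;
\frac{(a^3\omega)_{\rm osc}}{a^3\omega}.
\end{eqnarray}

Below 200 MeV, $\gamma$ need not be monotonic or positive. By then,
however, $|\gamma|\lesssim2\times10^{-3}$, so the last term in
Eq.~(\ref{eq:I}) integrates to a few times $10^{-3}$. The sign of
$\gamma$ can change only below $T_s$, where $1-c<10^{-3}$, and the
first two terms are then bounded by $4|\beta|(1-c)$. Thus
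Eq.~(\ref{eq:bound}) holds to a percent down to
\begin{eqnarray}
T_f\equiv M\sqrt{24\kappa/\mu}=0.49\ {\rm MeV},
\end{eqnarray}
where the vacuum term has cancelled half of the $2\mu$ in $K$.

It remains to locate $\tau_{\rm osc}$. Let $R=\omega/H$. From
Eq.~(\ref{eq:F}), $d\ln\omega/d\ln a\le2$. Thus $R(\tau_0)\le10$ and
$R'=d\ln R/d\ln a\le4$, and Eq.~(\ref{eq:tosc}) gives
\begin{eqnarray}\label{eq:R}
R_{\rm osc}\le16+8\ln\cot(\eta_i/2).
\end{eqnarray}
We saturate this inequality, which can only weaken the bound. Using
entropy conservation and $H=1.66\sqrt{g_*}\,T^2/M_{pl}$,
Eq.~(\ref{eq:bound}) becomes
\begin{eqnarray}\label{eq:S}
\sin^2\chi&\le& S\,\frac{g_*}{10.75}\,\frac{z^{2/3}}{\sqrt K},\nonumber\\
S&=&742\,\tan^2\frac{\chi_i}{2}\,
\frac{R_{\rm osc}\,f\,T_s^2}{\sqrt{g_{\rm osc}}\,m_DM_{pl}T_{\rm osc}}.
\end{eqnarray}
We take $g_{\rm osc}=60$, which is conservative above 0.5 GeV. For the
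benchmark, $T_{\rm osc}$ then follows from
$R_{\rm osc}=672\,\delta_N^{1/3}\sqrt{F(\delta_N)}$. The results are
listed in Table~\ref{tab}.

\mysection{$N_{\rm eff}$ during and after BBN} With $g_*=10.75$ and
$\Delta_s\le n_F$, Eq.~(\ref{eq:rate}) integrates to
\begin{eqnarray}\label{eq:ns}
\frac{n_s}{n_F}&\le&\frac{4r_0}{\pi}\int\!
\frac{u\,\sin^2\chi\,dz}{(1+u^2z^2)^2},\nonumber\\
r_0&=&\frac{1.27\,\pi\,G_FM_{pl}\,m_D^2}
{12\times1.66\sqrt{2bg_*}\;m_s}=6.9 .
\end{eqnarray}
For $\sin\chi=1$ the right side equals $r_0$, which reproduces the
usual thermalization. In our model there are three contributions.

The first is from $\nu_s$ production above $T_f$. Temperatures above
100 MeV contribute less than $10^{-5}$ even for $\sin\chi=1$. Between
100 MeV and $T_f$ we have $K\ge1-F(\delta_s)$, up to a relative error
of $2\times10^{-3}$. Let $\langle\cdot\rangle$ denote the average with
weight $u\,n_F$. The Cauchy--Schwarz inequality gives
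\begin{eqnarray}
1-F(\delta_s)=\Big\langle\frac{u^2z^2}{1+u^2z^2}\Big\rangle
\ge\frac{\langle u\rangle^2z^2}{1+\langle u^2\rangle z^2},
\end{eqnarray}
with $\langle u\rangle=2.19$ and $\langle u^2\rangle=6.91$. Thus
$K^{-1/2}\le(1+2.63z)/(2.19z)$. We insert Eq.~(\ref{eq:S}) into
Eq.~(\ref{eq:ns}) and use
$\int_0^\infty x^qdx/(1+x^2)^2=\pi(1-q)/[4\cos(\pi q/2)]$ to obtain
\begin{eqnarray}
n_s/n_F\le r_0S\,\big(0.70\,u^{1/3}+0.80\,u^{-2/3}\big).
\end{eqnarray}
By Jensen's inequality, the bracket averages to at most 1.51, whether
weighted by energy or by number. We round this to 1.6 to cover the
percent level corrections noted above.

The second is from $\nu_s$ production below $T_f$, where we use only
$\sin^2\chi\le1$. The energy weighted mean of $u$ is 4.11, so this
contribution is at most
$(4/\pi)\,4.11\,r_0(T_f/T_s)^3=6.3\times10^{-4}$. The return of the
mixing is adiabatic for the neutrinos, because $\omega\ll D_s$ and no
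levels cross.

The third is from the heavy states, whose abundance follows from
Eq.~(\ref{eq:ns}) with $m_s\to M$,
\begin{eqnarray}
r_N\simeq r_0\,m_s/M=7\times10^{-4}.
\end{eqnarray}
This is an overestimate. Including the temperature dependence of
$g_*$ and $\Gamma$ reduces it by about a factor of three
\cite{Abazajian}. These states decay to $\nu_s\phi$ with lifetime
$32\pi f^2/M^3=660$ s. They are still relativistic at that time, so
their share of the energy density is nearly unchanged. Production
directly through $y$ at the weak scale is of order
$y^2M_{pl}/v<10^{-7}$.

Adding the three contributions, we have
\begin{eqnarray}\label{eq:main}
\Delta N_{\rm eff}\le1.6\,r_0S
+r_0\Big[\frac{m_s}{M}+5.3\Big(\frac{T_f}{T_s}\Big)^3\Big].
\end{eqnarray}
This is our main result. For the benchmark it is below $0.01$ for all
$\eta_i\ge10^{-6}$. The same bound applies to the ratio of sterile to
active number densities, so $\nu_s$ adds less than $0.01$ eV to the
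cosmological sum of neutrino masses. The choice of $f$ is not
delicate. For example, $f=10^6$ GeV gives $S\simeq2\times10^{-4}$ at
$\eta_i=\pi/4$.

\begin{table}[t]
\begin{tabular}{ccccc}
\hline\hline
$\eta_i$ & $R_{\rm osc}$ & $T_{\rm osc}$/GeV & $S$ & $\Delta N_{\rm eff}\le$\\
\hline
$\pi/4$ & 23 & 1.0 & $1.1\times10^{-5}$ & $0.0015$\\
$10^{-2}$ & 58 & 0.76 & $2.1\times10^{-4}$ & $0.004$\\
$10^{-6}$ & 132 & 0.59 & $6.3\times10^{-4}$ & $0.009$\\
\hline\hline
\end{tabular}
\caption{Eqs.~(\ref{eq:R}), (\ref{eq:S}) and (\ref{eq:main}) for the
benchmark in Eq.~(\ref{eq:bench}). The bound in each row also holds
for all larger $\eta_i$.}
\label{tab}
\end{table}

Let us also check the late Universe. When $K$ changes sign, $\chi$
moves to $\pm\pi/2$ and releases an energy density of order
$V_0=10^6$ eV$^4$. This is less than $10^{-9}$ of the dark matter
density at that time, and it redshifts as matter. The two vacua may be
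separated by walls of tension $2f\sqrt{2V_0}\simeq3\times10^{17}$
eV$^3$, which can be removed by a small bias \cite{Vilenkin}. A soft
term linear in $\Phi_2$, of size $10^{-3}V_0$, preserves the parity
imposed on Eq.~(\ref{eq:L}). It collapses the walls within a Hubble
time, and displaces the thermal minimum by $\sin^2\chi<10^{-6}$ above
$T_f$. In the present vacuum the parity is unbroken and $\phi$ is odd.
Thus the light neutrinos cannot emit a single $\phi$, and they stream
freely.

\mysection{Naturalness of $\phi$'s mass} The potential for $\chi$
vanishes if either $y$ or $\lambda$ is zero. This is the collective
breaking familiar from \cite{Hill,ACG}. At one loop,
${\rm Tr}\,{\cal M}^\dagger{\cal M}$ is independent of $\chi$, so
there is no quadratic divergence. The heavy Dirac pair has squared
mass $M^2+m_D^2\cos^2\chi$, and the Coleman--Weinberg potential gives
Eq.~(\ref{eq:Vvac}) with
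\begin{eqnarray}
\kappa\simeq\frac{1}{8\pi^2}\ln\frac{\Lambda^2}{M^2}.
\end{eqnarray}
We assume that this logarithm dominates over the boundary value at the
cutoff $\Lambda$, which fixes the sign. Then $\kappa$ ranges from 0.5
to 1.4 as $\Lambda$ goes from a TeV to $M_{pl}$, and
\begin{eqnarray}
m_\phi=\sqrt{2\kappa}\,\frac{m_DM}{f}\simeq1.4\times10^{-11}\ {\rm eV}.
\end{eqnarray}
Note that we have used the loop potential itself, with no
cancellation.

Eq.~(\ref{eq:Vvac}) comes from the operator $|H|^2\Phi_1^2$. Closing
the Higgs line gives a two-loop correction of relative size
$\Lambda^2/16\pi^2v^2$. Thus the minimal model is natural up to
$\Lambda\sim2$ TeV, about as far as the Higgs mass itself. This is
five orders of magnitude above the scale in \cite{Zhao}.\footnote{We
take the radial mode of $\Phi$ at or below a TeV. The portal
$|H|^2\Phi\!\cdot\!\Phi$ is generated only at order $y^2\lambda^2$, so
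it can be left small enough that $\Phi$ never thermalizes.}

The remaining sensitivity disappears if $O(2)$ is broken softly.
Following the construction of \cite{Ma}, we replace $yLH\psi_1$ by
\begin{eqnarray}
y'L\,H'\!\cdot\psi-\xi^2H_1'^\dagger H+{\rm h.c.},
\end{eqnarray}
where $H'=(H_1',H_2')$ is an $O(2)$ doublet of weak doublets with mass
$M'\sim$ TeV. Then $y=y'\xi^2/M'^2$. We may take $y'=10^{-10}$, for
which $H'$ decays produce a negligible sterile density, of order
$y'^2M_{pl}/16\pi M'\sim10^{-6}$ or less.

Now $\xi^2$ is the only spurion. Because the theory is invariant under
$(\Phi,X)\to-(\Phi,X)$, any dependence on $\chi$ contains at least two
powers of $\xi^2\Phi_1$ and so has dimension six or more. It therefore
needs no counterterm at any loop order, beyond those of the symmetric
theory. Among these, the quartic $|\Phi\cdot H'|^2$ runs
logarithmically and reproduces Eq.~(\ref{eq:Vvac}). The two-loop
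correction becomes $M'^2/16\pi^2v^2$, which is small. In this version
$m_\phi$ depends on the cutoff only through logarithms.

\mysection{Comparing with mass varying neutrino models} The closest
earlier proposals are those in which the neutrino background raises
the sterile mass \cite{Fardon,Weiner,Ghalsasi}. They use the thermal
potential $m_\nu^2T^2/24$. This is the $T\ll T_s$ limit of ours, and
the $2\mu$ term in Eq.~(\ref{eq:K}) is its part linear in $m_a$. With
a postulated logarithmic vacuum potential, that force is sufficient
\cite{Fardon,Ghalsasi}. In the supersymmetric models it is not, and a
coupling of the scalar to electrons is added \cite{Weiner,Ghalsasi}.

Our model differs in two ways. The term $F(\delta_N)-F(\delta_s)$ is
induced by forward scattering, and between $T_s$ and $T_N$ it exceeds
the seesaw term by a factor $1/\theta^2$. Also, the scalar has to
overcome a vacuum energy of only $m_D^2M^2$, whereas changing the
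sterile mass by $M$ generically costs at least $M^4/16\pi^2$. As a
result, no superpartner and no coupling to charged fermions is needed.

Other ingredients have precedents as well. Cosmological attraction to
a point of least coupling was proposed for the dilaton \cite{Damour},
and thermal misalignment has been used for dark matter \cite{Batell}.
Time dependent mixing has been applied to keV sterile neutrinos
\cite{Berlin,Bezrukov}. Phase transitions that hide an eV state were
studied in \cite{Chacko,Vecchi,Chu}. Those are driven by a hidden
sector, while ours is driven by Standard Model neutrinos alone.

\mysection{Conclusion} We have shown that the neutrino plasma can
itself decouple an eV sterile neutrino until after weak freeze-out. In
contrast to misalignment models, the Universe may start with a light
sterile neutrino at essentially its present mixing, and the scalar is
technically natural without supersymmetry.

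The result has limits. Our bound applies to a homogeneous field, so
inflationary fluctuations must be small compared with $\eta_i$, and we
have not followed the growth of inhomogeneities near the hilltop. It
requires $2\mu\gg r_N$, and we have not treated a vanishing or
negative $m_a$. Also, $\phi$ is not the dark matter, and it induces no
observable time dependence today. Terrestrial experiments would see an
ordinary sterile neutrino with constant parameters, while cosmology
would see almost none.

\end{document}
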